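\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem{eg}{Example}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{\bf\Large Sharp Sensitivity Analysis for the Discount Factor\\ in Dynamic Discrete Choice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discount factor in a dynamic discrete choice model is usually set by the researcher. \citet{lau} measures the effect of this choice by a derivative, and shows that utility is monotone in the discount factor under one-period finite dependence. This paper sharpens both analyses. First, I turn the derivative of a counterfactual into guaranteed bounds over an interval of discount factors. The number of model solutions needed does not depend on the number of states, and its order is optimal for piecewise linear approximation. Second, for every transition structure, I find the exact largest number of turning points of utility. I give necessary and sufficient conditions for utility to be monotone for all data, and for counterfactual choices to be monotone for all subsidies. Finite dependence does not protect counterfactuals: even with a terminal action, they can oscillate exponentially often, and checking their robustness is NP-hard.

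\vspace{10pt}
\noindent\textbf{Keywords:} Dynamic discrete choice, discount factor, counterfactuals, monotonicity
\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

Choice data alone do not identify the discount factor $\beta$ of a dynamic discrete choice (DDC) model \citep{mt}. Applied work therefore picks a value and, at most, tries a few others. Whether this is informative depends on how the results can behave between the values tried.

\citet{lau} studies this question in two ways. His local analysis obtains the derivative of an estimate or a counterfactual from a linear system. It gives no bound on the error of the resulting linear approximation, and in his bus engine application the error for welfare is very large near $\beta=1$. His global analysis shows that one-period finite dependence is sufficient for flow utility to be monotone in $\beta$. It does not determine which other transition structures have this property, and it leaves the monotonicity of counterfactuals uncharacterized.

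In this paper, I address these questions for utilities recovered from conditional choice probabilities (CCPs), including two-step minimum distance estimates. The positive results require neither finite dependence nor logit shocks.

On the local side, Proposition \ref{prop:local} bounds the error of the linear approximation for counterfactuals that change utility affinely and transitions arbitrarily. For a subsidy between $0$ and $G$, it determines counterfactual log odds or welfare to within $\delta\le G$ on all of $[0,\overline\beta]$ from
\[
O\Big(\sqrt{G/[(1-\overline\beta)\delta]}\Big)
\]
model solutions. The implied constant is universal. Proposition \ref{prop:lower} shows that no piecewise linear approximation achieves a better order.

On the global side, Proposition \ref{prop:utility} associates with each linear function of utility a rank $k$ computed from the transition matrices. The function has at most $k-1$ turning points in $\beta$, and any $k-1$ locations occur for some CCPs. It is thus monotone for all CCPs exactly when a certain difference of transition probabilities is zero or a left eigenvector of the reference action's transition matrix. One-period finite dependence is the case of eigenvalue zero. Proposition \ref{prop:cf} gives the counterpart for counterfactuals: log odds are monotone for all subsidies and taxes exactly when the eigenvector property holds under every policy.

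Outside this class, utility and counterfactuals can behave very differently. With $X$ states, utility has at most $X-2$ turning points. Proposition \ref{prop:hard} shows that a counterfactual CCP can swing between $0.01$ and $0.99$ a number of times that is exponential in $X$. This happens in optimal stopping models whose utility does not depend on $\beta$ at all. In the same models, it is NP-hard to decide whether a conclusion holds for every $\beta\in[0.90,0.95]$.

\subsection{Related literature}

The closest paper is \citet{lau}, whose setup I use. It belongs to a literature on local sensitivity that includes \citet{ags} and \citet{jorgensen}. \citet{light} studies comparative statics in the discount factor with payoffs held fixed. Here the data are held fixed and payoffs adjust.

A second strand studies identification. \citet{ad} and \citet{hks} count the discount factors that satisfy a linear restriction on utility. They obtain at most $\rho$ under $\rho$-period finite dependence, and the latter paper obtains at most $X-1$ in general. These are counts of level crossings. Applied to turning points, the same degree argument gives $2k-2$, twice the sharp bound. \citet{ll} use a rank of the same kind as $k$ to identify $\beta$ from time variation in choices. That the effects of additive transfers do not depend on the normalization of utility is known from \citet{agu} and \citet{kss}.

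A third strand studies Markov decision processes as the discount factor varies. The optimal policy changes only finitely often; see \citet{smallwood} and \citet{fh}. I am not aware of an earlier result like Proposition \ref{prop:hard} for optimal stopping.

Several tools come from elsewhere. The determinant argument behind Proposition \ref{prop:utility} rests on an identity of \citet{borchardt} and was developed for rational approximation by \citet{kom1,kom2}; see also \citet{chunaev}. I prove the version needed here. Proposition \ref{prop:local} builds on the familiar convexity in $\beta$ of values with nonnegative rewards, and on the square-root rate for approximating convex functions \citep{rote}. The frequency doubling in Proposition \ref{prop:hard} is inspired by \citet{telgarsky}. It has to be done differently because transition probabilities cannot be negative.

\subsection{Outline}

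Section \ref{sec:model} sets up the model. Section \ref{sec:local} contains the local results and Section \ref{sec:global} the global ones. Section \ref{sec:app} applies them to two standard models, and Section \ref{sec:conc} states what remains open. Proofs are collected in the appendix.

\section{Model}\label{sec:model}

\subsection{Notations}

The states are $x\in\{1,\dots,X\}$ and the actions are $a\in\{0,\dots,A\}$, with $X\ge2$ and $A\ge1$. Action $a$ has flow utility $\pi_a\in\bR^X$ and transition matrix $Q_a$, whose $x$-th row is $Q_a(x)'$. A policy $\sigma$ assigns probabilities $\sigma_a(x)$ to the actions in each state, and $Q_\sigma\equiv\sum_a\diag(\sigma_a)Q_a$. The discount factor is $\beta\in[0,1)$.

A prime denotes a transpose and a dot denotes a derivative in $\beta$. I write $\one$ for a vector of ones, $e_x$ for a unit vector, and $f_+$ for $\max\{f,0\}$. A turning point is a point of $(0,1)$ at which the derivative changes sign.

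\subsection{Single-agent dynamic discrete choice model}

\begin{assu}[Shocks]\label{assu:shocks}
The payoff from action $a$ in state $x$ is $\pi_a(x)+\epsilon_a$. Each period, the vector $\epsilon$ is drawn independently of the current state and the past, from a known distribution with mean zero and a positive density on $\bR^{A+1}$. The next state is drawn from $Q_a(x)$.
\end{assu}

\begin{assu}[Normalization]\label{assu:norm}
$\pi_A=\overline\pi_A$ for a known vector $\overline\pi_A$.
\end{assu}

Both assumptions are maintained throughout. Utility need not be monotone in $x$.

Let $\cS(u)\equiv\mathbb E\max_a(u_a+\epsilon_a)$. This function is convex, nondecreasing and continuously differentiable. It satisfies $\cS(u+c\one)=\cS(u)+c$, and its gradient is the vector of choice probabilities. In the logit model, $\cS(u)=\log\sum_a\exp(u_a)$. The values and CCPs solve
\[
V(x)=\cS(v(x)),\qquad v_a=\pi_a+\beta Q_aV,\qquad p(x)=\nabla\cS(v(x)).
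\]

The CCPs determine $\psi_a\equiv V-v_a$ \citep{hm,am}, and $\cS(-\psi(x))=0$. Put $\varphi\equiv\overline\pi_A+\psi_A$. Then $V=(I-\beta Q_A)^{-1}\varphi$, and the utility that rationalizes the CCPs at $\beta$ is
\begin{equation}\label{eq:pi}
\pi_a(\beta)=\varphi-\psi_a+\beta(Q_A-Q_a)(I-\beta Q_A)^{-1}\varphi .
\end{equation}
The CCPs and transitions are held fixed as $\beta$ varies. They may be population values or first-stage estimates.

\subsection{Counterfactuals}

Let $\pi(\beta)$ stack the vectors in \eqref{eq:pi}. A counterfactual consists of transition matrices $\wt Q_a$ and utility $\wt\pi(\beta)=H\pi(\beta)+g$, where $\wt Q_a$, $H$ and $g$ do not depend on $\beta$. Its solution is denoted by $(\wt V,\wt v,\wt p)$.

This covers linear-in-parameters utility $\Pi\theta$ estimated by minimum distance with a fixed weight matrix $\Omega$, because
\begin{equation}\label{eq:md}
\widehat\theta(\beta)=(\Pi'\Omega\Pi)^{-1}\Pi'\Omega\,\pi(\beta)
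\end{equation}
is linear in $\pi(\beta)$. A 10\% cut in an estimated cost parameter is one example.

A \emph{transfer} is a counterfactual with $H=I$ and $\wt Q_a=Q_a$, so that $g$ is a schedule of subsidies and taxes. Its welfare effect $W\equiv\wt V-V$ solves
\begin{equation}\label{eq:W}
W(x)=\cS\Big(\big(g_a(x)-\psi_a(x)+\beta Q_a(x)'W\big)_a\Big),
\end{equation}
and the $a$-th argument of $\cS$ in \eqref{eq:W} equals $\wt v_a(x)-V(x)$.

\section{Local sensitivity analysis}\label{sec:local}

\subsection{Sensitivity measure}

Counterfactual values become convex in $\beta$ after a shift that does not affect choices. I define shifted payoffs $r_a$ and a slope bound $L$ in two cases.

\medskip\noindent\emph{Case 1: a transfer with $0\le g_a(x)\le G$.} Any transfer has this form after adding a constant, which adds that constant divided by $1-\beta$ to $W$. Set
\[
r_a\equiv g_a-\psi_a,\qquad L(\beta)\equiv G/(1-\beta)^2 .
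\]

\noindent\emph{Case 2: any counterfactual.} Let $K\equiv\max\{\|\wt\pi(0)\|_\infty,\ \|H\|_\infty(\max\varphi-\min\varphi)\}$, where $\|H\|_\infty$ is the largest absolute row sum. Set
\[
r_a\equiv\wt\pi_a(\beta)+\Big[\frac K{1-\beta}-\cS(0)\Big]\one,\qquad L(\beta)\equiv4K/(1-\beta)^3 .
\]

In either case, let $U$ and $u$ solve
\begin{equation}\label{eq:U}
U(x)=\cS(u(x)),\qquad u_a=r_a+\beta\wt Q_aU .
\end{equation}
In Case 1, $U=W$. In Case 2, $U(x)=\wt V(x)+K/(1-\beta)^2-\cS(0)/(1-\beta)$. In both, $u_a-U=\wt v_a-\wt V$. As in \citet[Section 3.2]{lau}, the derivatives come from one linear system:
\begin{equation}\label{eq:Udot}
\dot U=\sum_a\diag(\wt p_a)\dot u_a,\qquad \dot u_a=\dot r_a+\wt Q_aU+\beta\wt Q_a\dot U .
\end{equation}

The targets in this section are $\tau=f_1-f_2$, where each $f_i$ is a fixed convex combination of the functions $0$, $U(x)$ and $u_a(x)$. They include $\wt v_a(x)-\wt v_b(x)$ and $\wt v_a(x)-\wt V(x)$, which are the counterfactual log odds and log CCP in the logit model. They also include average welfare effects, exactly in Case 1 and up to a function known in closed form in Case 2.

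\subsection{From local measures to global bounds}

For an interval $[\alpha_0,\alpha_1]\subset[0,1)$, let $\Delta_i\equiv\dot f_i(\alpha_1)-\dot f_i(\alpha_0)$. Given a tolerance $\delta>0$ and an upper limit $\overline\beta=1-\eta\in(0,1)$, consider the following procedure.
\begin{enumerate}
\item Cut $[0,\overline\beta]$ at the points $1-2^m\eta$, $m\ge1$, that lie inside it.
\item Solve \eqref{eq:U} and \eqref{eq:Udot} at all endpoints. Bisect each interval with $(\alpha_1-\alpha_0)(\Delta_1+\Delta_2)>\delta$, and repeat until there is none.
\item On each interval, approximate $\tau$ by its tangent at the left endpoint.
\end{enumerate}
Define $Z\equiv G/\eta$ in Case 1 and $Z\equiv K/\eta^2$ in Case 2.

\begin{prop}\label{prop:local}
Each $f_i$ is convex on $[0,1)$, with $0\le\dot f_i\le L$. For every $\beta\in[\alpha_0,\alpha_1]$,
\begin{equation}\label{eq:cert}
-(\beta-\alpha_0)\Delta_2\ \le\ \tau(\beta)-\tau(\alpha_0)-\dot\tau(\alpha_0)(\beta-\alpha_0)\ \le\ (\beta-\alpha_0)\Delta_1 .
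\end{equation}
The procedure approximates $\tau$ to within $\delta$ everywhere on $[0,\overline\beta]$. The number of discount factors at which it solves the model is at most
\[
2+\log_2(1/\eta)+23\sqrt{Z/\delta}.
\]
\end{prop}

The procedure therefore gives the global minimum and maximum of $\tau$ to within $\delta$. A local solver applied to the nonconvex program in \citet[Section 4.3]{lau} carries no such guarantee. For the welfare effect of a subsidy, $f_2=0$, so the linear approximation never overstates the gain.

If $\delta\le G$ in Case 1, or $\delta\le K$ in Case 2, the count is $O(\sqrt{Z/\delta})$. This order cannot be improved in either case.

\begin{prop}\label{prop:lower}
Fix $\eta\in(0,1/2]$, $\delta\ge1$, and either $G>0$ or $K>0$. There are a binary logit model, a counterfactual of the corresponding case with that constant, and a state with the following property. If a function is within $\delta$ of the counterfactual log odds at that state on $[0,1-\eta]$, and is monotone on each of $m$ intervals that partition $[0,1-\eta]$, then
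\[
m>\sqrt{Z/\delta}\,/150 .
\]
\end{prop}

The restriction $\delta\ge1$ reflects the unit scale of the logit shocks. Multiplying shocks and payoffs by a common factor leaves $Z/\delta$ unchanged. Over the distributions allowed by Assumption \ref{assu:shocks}, the lower bound thus holds for every $\delta>0$.

\section{Global sensitivity analysis}\label{sec:global}

\subsection{Monotonicity of utility}

Consider a linear target $\tau(\beta)=\sum_ac_a'\pi_a(\beta)$, such as the utility of one action in one state or a coordinate of \eqref{eq:md}. Define
\[
d\equiv\sum_a(Q_A-Q_a)'c_a,\qquad k\equiv\dim\spn\{d,\,Q_A'd,\,(Q_A')^2d,\dots\}.
\]
All these vectors are orthogonal to $\one$, so $k\le X-1$. Equation \eqref{eq:pi} gives
\begin{equation}\label{eq:tau}
\tau(\beta)=\tau(0)+\beta d'(I-\beta Q_A)^{-1}\varphi,\qquad \dot\tau(\beta)=d'(I-\beta Q_A)^{-2}\varphi .
\end{equation}
The second formula is a compact form of the derivative computed by \citet{lau}. If $k=0$, then $\tau$ is constant. The next proposition covers all other transition structures.

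\begin{prop}\label{prop:utility}
Fix the transition matrices and a linear target with $k\ge1$.
\begin{enumerate}
\item For any CCPs, either $\tau$ is constant or $\dot\tau$ has at most $k-1\le X-2$ zeros in $[0,1)$, counted with multiplicity.
\item For any distinct $\beta_1,\dots,\beta_k\in[0,1)$ and any $y\in\bR^k$, there are CCPs with $\dot\tau(\beta_i)=y_i$ for all $i$. All such CCPs give the same function $\tau-\tau(0)$.
\item Any set of $k-1$ points in $(0,1)$ is the set of turning points of $\tau$ for some CCPs.
\end{enumerate}
\end{prop}

Part 2 says how much local information is needed. The local measures at $k$ discount factors determine the slope everywhere. The measures at $k-1$ discount factors place no restriction on the slope at any other point.

\begin{cor}\label{cor:utility}
Let $\cB\subset[0,1)$ be an interval of positive length. The target $\tau$ is monotone on $\cB$ for all CCPs if and only if $d'Q_A=\lambda d'$ for some $\lambda\in[-1,1]$. In that case, on all of $[0,1)$,
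\[
\tau(\beta)=\tau(0)+\frac{\beta}{1-\lambda\beta}\,d'\varphi .
\]
\end{cor}

The one-period finite dependence condition of \citet[Section 4.1]{lau} is $Q_aQ_A=Q_A^2$, which gives $\lambda=0$.

\begin{eg}
Suppose that under action $A$ the state persists with probability $\lambda$ and is otherwise redrawn from a distribution $\mu$. Then $Q_A=\lambda I+(1-\lambda)\one\mu'$ and $d'Q_A=\lambda d'$. Every linear target is monotone, whatever the other transition matrices are. If $\lambda>0$ and $Q_a\ne Q_A$, then $Q_aQ_A^\rho\ne Q_A^{\rho+1}$ for every $\rho$.
\end{eg}

\begin{eg}
Suppose that action $0$ preserves a capital stock $x$, while action $A$ lowers any $x>1$ by one unit with probability $q>0$. For $\tau=\pi_0(X)$, one has $d=q(e_{X-1}-e_X)$ and $k=X-1$. Hence the bound $X-2$ is attained for every $X$.
\end{eg}

\subsection{Monotonicity of counterfactuals}

Fix a state $x$ and two actions $a$ and $b$. For a transfer $g$, let $\ell(\beta)\equiv\wt v_a(x)-\wt v_b(x)$. In the logit model, $\ell$ is the log odds. With two actions and any shock distribution, $\wt p_a(x)$ is a strictly increasing function of $\ell$.

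\begin{prop}\label{prop:cf}
Fix any CCPs and an interval $\cB\subset[0,1)$ of positive length. Let $d\equiv Q_a(x)-Q_b(x)$. The following are equivalent.
\begin{enumerate}
\item $\ell$ is monotone on $\cB$ for every transfer $g$.
\item $Q_\sigma'd\in\spn\{d\}$ for every policy $\sigma$.
\item $Q_A'd\in\spn\{d\}$, and $Q_j(y)-Q_A(y)\in\spn\{d\}$ for every action $j$ and every state $y$ with $d(y)\ne0$.
\end{enumerate}
When they hold, $\dot\ell(\beta)$ has the sign of $\sum_yd(y)\,\cS(g(y)-\psi(y))$ at every $\beta\in[0,1)$.
\end{prop}

Condition 3 can be read off the transition matrices. The direction of the effect depends only on the one-period gains $\cS(g(y)-\psi(y))$, so it is available without solving a dynamic program.

\subsection{Limits of global analysis}

One might expect finite dependence at least to limit how often counterfactuals oscillate. Call a model a \emph{balanced stopping model} if it is binary logit, $\overline\pi_1=0$, all observed CCPs equal $1/2$, and action $1$ sends every state to one absorbing state. Such a model has one-period finite dependence, and \eqref{eq:pi} gives $\pi(\beta)=0$ for all $\beta$.

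\begin{prop}\label{prop:hard}
Fix a closed interval $\cB\subset(0,1)$ with distinct rational endpoints.
\begin{enumerate}
\item For every integer $\nu\ge1$, there are a balanced stopping model with at most $6\nu+25$ states, a transfer, a state $x^\star$, and points $\beta_0<\dots<\beta_{2^\nu}$ in $\cB$ at which $\wt p_0(x^\star)$ is alternately above $0.99$ and below $0.01$.
\item Given a balanced stopping model, a transfer and a state $x^\star$, with rational transitions and transfers written in binary, it is NP-hard to distinguish between
\[
\wt p_0(x^\star)>0.99\ \text{ for all }\beta\in\cB\qquad\text{and}\qquad\wt p_0(x^\star)<0.01\ \text{ for some }\beta\in\cB .
\]
\item Fix a rational $G>0$. Both statements hold for transfers that pay $G$ in one state and nothing elsewhere, if the restriction on the transitions of action $1$ is dropped and $\cB$ may depend on the model.
\end{enumerate}
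\end{prop}

Parts 1 and 2 use very large transfers, and part 3 uses discount factors very close to one. By Proposition \ref{prop:local}, many large swings require $G/(1-\overline\beta)$ to be large. Either way of making it large is therefore enough.

The construction also applies to the nested fixed-point (NFXP) estimator of \citet{rust}.

\begin{cor}\label{cor:nfxp}
For every $\nu\ge1$, there is a binary logit model with a terminal action, at most $6\nu+25$ states, and one unknown parameter $\theta\in\bR$ that enters utility additively, with the following property. For any sample containing both actions at a certain state, the NFXP estimate is unique at every $\beta$, and the log likelihood has a negative second derivative there. Yet the estimate changes direction at least $2^\nu-1$ times on $\cB$.
\end{cor}

By Corollary \ref{cor:utility}, minimum distance estimates in the same model are affine in $\beta$. The two estimators move in the same direction in the application of \citet[Section 5.1]{lau}, but finite dependence does not guarantee this.

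\section{Applications}\label{sec:app}

\subsection{Application 1: Bus engine replacement}

In the version of \citet{rust} used by \citet{lau}, replacement ($a=1$) resets mileage, so $Q_1=\one e_1'$. Under maintenance ($a=0$), mileage never falls. Suppose that it rises from $1$ to $2$ with positive probability. Every linear target has $d'Q_1=0$ and is affine in $\beta$.

For counterfactuals, take $x\ge3$ and $d=Q_0(x)-e_1$. Then $d(1)\ne0$ and $d(2)=0$, while $Q_0(1)-Q_1(1)$ has a positive second entry. Condition 3 of Proposition \ref{prop:cf} fails. For any estimated CCPs and any interval of discount factors, some transfer makes the replacement probability at $x$ nonmonotone. The endpoints alone then give no guarantee, but Proposition \ref{prop:local} still applies.

\subsection{Application 2: Entry and exit}

A firm chooses to be active ($a=0$) or inactive ($a=1$). The state consists of its previous action and an exogenous demand level $z$ with irreducible transition matrix $P$. At demand $z$,
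\[
d=P(z)\otimes(e_{\rm active}-e_{\rm inactive}),\qquad Q_1'd=0 .
\]
Utility is thus affine in $\beta$ for every $P$.

Condition 3 requires $P(z_1)=P(z)$ for every $z_1$ in the support of $P(z)$. That support is then closed under $P$, so by irreducibility it contains every demand level. Hence the counterfactual probability of being active is monotone in $\beta$ for all transfers if and only if demand is i.i.d. In that case, it is strictly increasing exactly when the transfer raises expected one-period surplus more for an incumbent than for a potential entrant.

\section{Conclusion}\label{sec:conc}

The transition matrices determine exactly how often utility can change direction in the discount factor, and exactly when responses to transfers must be monotone. In other models counterfactuals can be highly irregular. Local sensitivity measures still give guaranteed global bounds for them, at the best rate available to piecewise linear approximation.

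The results have three limits. They take the first stage as given and do not address sampling error. Proposition \ref{prop:cf} characterizes monotonicity for transfers only. Finally, Proposition \ref{prop:local} does not cover paths along which $\theta$ is re-estimated by NFXP. Corollary \ref{cor:nfxp} shows how irregular such paths can be, and finding guaranteed bounds for them remains open.

\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:local}}]
In both cases, each $r_a(x)$ is nondecreasing and convex in $\beta$, and $\cS(r(x))\ge0$. In Case 1, $r$ is constant, and $0\le\cS(r(x))\le G$ because $\cS(-\psi(x))=0$. In Case 2, the coefficient of $\beta^t$ in \eqref{eq:pi} is $(Q_A-Q_a)Q_A^{t-1}\varphi$ for $t\ge1$. Each of its entries is a difference of two averages of $\varphi$. Hence $r_a(x)+\cS(0)$ is a power series with coefficients in $[0,2K]$. This gives convexity and
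\[
0\le\dot r_a(x)\le2K/(1-\beta)^2,\qquad 0\le\cS(r(x))\le2K/(1-\beta).
\]

Apply value iteration to \eqref{eq:U}, starting from zero. If a function of $\beta$ is nonnegative, nondecreasing and convex, so is its product with $\beta$. Since $\cS$ is convex and nondecreasing, every iterate has these three properties. So does the limit $U$, and each $u_a(x)$ is then nondecreasing and convex. The iteration also gives $U(x)\le\max_y\cS(r(y))/(1-\beta)$.

The matrix $I-\beta\wt Q_{\wt p}$ is invertible. By the implicit function theorem, $U$ is continuously differentiable and \eqref{eq:Udot} holds. Let $\mu\equiv\max_{a,x}\dot u_a(x)$. Then $\dot U(x)\le\mu$ and $\mu\le\max\dot r+\max U+\beta\mu$. The bounds above give $\mu\le L(\beta)$ in both cases.

Convexity implies
\[
0\le f_i(\beta)-f_i(\alpha_0)-\dot f_i(\alpha_0)(\beta-\alpha_0)\le(\beta-\alpha_0)\Delta_i .
\]
This proves \eqref{eq:cert} and the accuracy of the procedure.

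It remains to count. Step 1 creates at most $1+\log_2(1/\eta)$ blocks. For $m\ge0$, the block with right endpoint $1-2^m\eta$ has length at most $2^m\eta$, and $\dot f_1+\dot f_2$ rises by at most $2L(1-2^m\eta)$ on it. The product $P_m$ of these two bounds is $2Z2^{-m}$ in Case 1 and $8Z4^{-m}$ in Case 2.

After $j$ bisections of this block there are at most $2^j$ intervals. Their values of $(\alpha_1-\alpha_0)(\Delta_1+\Delta_2)$ sum to at most $2^{-j}P_m$. So at most $\min\{2^j,2^{-j}P_m/\delta\}$ of them are split. Summing the two geometric series over $j$ gives at most $4\sqrt{P_m/\delta}$ splits. The sum over $m$ is at most $\sqrt{Z/\delta}$ times $4\sqrt2/(1-2^{-1/2})<20$ in Case 1, and times $8\sqrt8<23$ in Case 2. The number of endpoints is one plus the number of blocks plus the number of splits.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
Let $n\equiv\lfloor\sqrt{Z/\delta}/150\rfloor$. There is nothing to prove if $n=0$. Otherwise, let $N\equiv6n$ and $c_j\equiv(j-\frac12)/N$ for $j=1,\dots,N$. The counterfactual transitions are as follows, with the two actions identical unless stated otherwise.
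\begin{itemize}
\item States $o$ and $x_0$ are absorbing. For $i=1,2$, state $x_i$ moves to $x_{i-1}$ with probability $\eta$ and otherwise stays.
\item State $y_0$ moves to $x_0$ or $x_2$ with equal probability.
\item At $y_j$, $1\le j\le N$, action $0$ leads to $x_1$. Action $1$ leads to $x_0$ with probability $c_j$ and otherwise to $o$.
\item At $x^\star$, action $0$ leads to $y_0$. Action $1$ leads to a uniform draw from $y_1,\dots,y_N$.
\end{itemize}
Counterfactual utility is zero except at $x_0$. There, both actions pay $G$ in Case 1 and $K/(1-\beta)$ in Case 2.

To obtain this in Case 1, use the same baseline transitions, CCPs of $1/2$ and $\overline\pi_1=0$, so that $\pi=0$. In Case 2, take $Q_1=I$, $Q_0=\one e_o'$, $\overline\pi_1=0$ and $\psi_1=\one+Ke_{x_0}$. By \eqref{eq:pi}, $\pi_0(x_0)$ is a constant plus $K\beta/(1-\beta)$. Let $H$ copy this coordinate to both actions at $x_0$ and be zero elsewhere, and let $g$ replace the constant by $K$. The constant of Case 2 then equals $K$.

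The function $Y\equiv\wt V-(\log2)/(1-\beta)$ solves the Bellman equation with $\cS$ replaced by $\cS-\log2$, and
\begin{equation}\label{eq:soft}
\max\{u_0,u_1\}-\log2\ \le\ \cS(u)-\log2\ \le\ \max\{u_0,u_1\},
\end{equation}
with equality on the right if $u_0=u_1$. Let $D_0$ be the utility at $x_0$ divided by $1-\beta$. Then
\begin{equation}\label{eq:xi}
Y(o)=0,\qquad Y(x_i)=D_0\xi^i\quad(i=0,1,2),\qquad \xi\equiv\frac{\beta\eta}{1-\beta+\beta\eta}.
\end{equation}
On the interval
\[
\cB_\eta\equiv\Big[\frac1{1+5\eta},\frac1{1+2\eta}\Big]\subset\Big[\frac27,1-\eta\Big],
\]
$\xi$ increases from $1/6$ to $1/3$, and $\beta/(1-\beta)\ge1/(5\eta)$. Hence $\beta^2D_0\ge Z/25$ there in both cases.

The function $N^{-1}\sum_j\max\{\xi,c_j\}$ is linear between its kinks $c_j$, and is tangent to $(1+\xi^2)/2$ at each $\xi=i/N$. On $[0,1]$, it therefore lies below that parabola by exactly $\frac12\dist(\xi,\bZ/N)^2$. The log odds at $x^\star$ are $\ell=\beta[Y(y_0)-N^{-1}\sum_{j\ge1}Y(y_j)]$, so \eqref{eq:soft} and \eqref{eq:xi} give
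\[
0\le\ell-\tfrac12\beta^2D_0\dist(\xi,\bZ/N)^2\le\log2 .
\]
Thus $\ell<\delta$ at $\xi=i/N$ for $i=n,\dots,2n$. At the midpoints between them, $\ell\ge Z/(200N^2)>3\delta$. Any function within $\delta$ of $\ell$ is strictly larger at each midpoint than at its two neighbors. The $n+1$ points with $\xi=i/N$ must then lie in different intervals of the partition, so $m\ge n+1$.
\end{proof}

The next lemma is used for Propositions \ref{prop:utility} and \ref{prop:cf}. Its proof follows the approach of \citet{kom1} through Borchardt's identity, and allows repeated eigenvalues and multiple zeros.

\begin{lem}\label{lem:cheb}
Let $Q$ be a stochastic matrix, $d\in\bR^X$, and $k\equiv\dim\spn\{(Q')^td:t\ge0\}\ge1$. For $\zeta\in\bR^X$, let $h_\zeta(\beta)\equiv d'(I-\beta Q)^{-2}\zeta$. If $h_\zeta$ has $k$ zeros in $[0,1)$, counted with multiplicity, then it is identically zero. For distinct $\beta_1,\dots,\beta_k\in[0,1)$ and $y\in\bR^k$, exactly one function of the form $h_\zeta$ satisfies $h_\zeta(\beta_i)=y_i$ for all $i$.
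\end{lem}

\begin{proof}
Let $\chi$ be the monic real polynomial of least degree with $d'\chi(Q)=0$. It has degree $k$ and divides the characteristic polynomial of $Q$. Its roots $\lambda_1,\dots,\lambda_k$ therefore satisfy $|\lambda_j|\le1$, and the nonreal ones come in conjugate pairs.

Let $\beta_1,\dots,\beta_k$ be zeros of $h_\zeta$, repeated at most according to multiplicity. Choose $R>1$ with $R\max_i\beta_i<1$. The kernel $\kappa(\beta,\lambda)\equiv(1-\beta\lambda)^{-2}$ is holomorphic for $|\beta|<1/R$ and $|\lambda|<R$. Let $\kappa_j(\beta)$ be its divided difference in $\lambda$ at $\lambda_1,\dots,\lambda_j$. By Newton's interpolation formula,
\[
\kappa(\beta,\lambda)-\sum_{j=1}^k\kappa_j(\beta)\prod_{i<j}(\lambda-\lambda_i)
\]
is $\chi(\lambda)$ times a holomorphic function on $|\lambda|<R$. Substituting $Q$ for $\lambda$ and using $d'\chi(Q)=0$ gives
\[
h_\zeta(\beta)=\sum_{j=1}^k\gamma_j\kappa_j(\beta),\qquad \gamma_j\equiv d'\prod_{i<j}(Q-\lambda_iI)\,\zeta .
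\]
Let $M_{ij}$ be the divided difference of $\kappa_j$ at $\beta_1,\dots,\beta_i$. The corresponding divided differences of $h_\zeta$ vanish, so $M\gamma=0$.

Let $C_{ij}\equiv(1-\beta_i\lambda_j)^{-1}$ and $\Lambda\equiv\prod_{i<j}(\beta_j-\beta_i)(\lambda_j-\lambda_i)$. The identities of Cauchy and of \citet{borchardt} state that
\[
\det C=\frac{\Lambda}{\prod_{i,j}(1-\beta_i\lambda_j)},\qquad\det\big[C_{ij}^2\big]=\det C\cdot\per C,
\]
where $\per$ is the permanent. For distinct nodes, triangular row and column operations give $\det M=\det[C_{ij}^2]/\Lambda$. Hence
\[
\det M=\frac{\per C}{\prod_{i,j}(1-\beta_i\lambda_j)} .
\]
Both sides are continuous in the nodes, so this holds for repeated nodes too.

Group the columns of $C$ into real roots and conjugate pairs. The permanent is a sum, over allocations of the rows to these groups, of products of $1\times1$ and $2\times2$ permanents. A real root contributes $(1-\beta_i\lambda)^{-1}>0$. A pair $\lambda,\overline\lambda$ with rows $i,l$ contributes
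\[
2\operatorname{Re}\frac1{(1-\beta_i\lambda)(1-\beta_l\overline\lambda)}
=2\,\frac{(1-\beta_i\operatorname{Re}\lambda)(1-\beta_l\operatorname{Re}\lambda)+\beta_i\beta_l(\operatorname{Im}\lambda)^2}{|1-\beta_i\lambda|^2\,|1-\beta_l\lambda|^2}>0 .
\]
So $\per C>0$ and $M$ is invertible. Thus $\gamma=0$, and the rational function $h_\zeta$ vanishes identically.

Finally, $h_\zeta(\beta)=\sum_{t\ge0}(t+1)\beta^td'Q^t\zeta$, so these functions form a real vector space of dimension $k$. Evaluation at $k$ distinct points is injective on this space by the first claim, and is therefore a bijection onto $\bR^k$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:utility}}]
Apply Lemma \ref{lem:cheb} with $Q=Q_A$. By \eqref{eq:tau}, $\dot\tau=h_\varphi$, which gives part 1 and the uniqueness in part 2.

For existence, take $v_A(x)=0$ and $v_a(x)=s$ for $a\ne A$. The resulting CCPs have $\psi_A(x)=\cS(v(x))$. This is continuous in $s$, tends to $0$ as $s\to-\infty$, and tends to $\infty$ as $s\to\infty$. So $\psi_A$ can be any positive vector. For any $\zeta$ and large $c$, some CCPs then have $\varphi=\zeta+c\one$. Since $d'\one=0$, they give $\dot\tau=h_\zeta$. This proves part 2.

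For part 3, use part 2 to make $\dot\tau$ vanish at the given $k-1$ points and equal one at another point. By part 1, these zeros are simple and there are no others.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:utility}}]
The condition is equivalent to $k\le1$. If it holds, \eqref{eq:tau} gives the stated formula, and $\beta/(1-\lambda\beta)$ is increasing. If $k\ge2$, Proposition \ref{prop:utility} provides CCPs with a turning point in the interior of $\cB$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:cf}}]
By \eqref{eq:W}, $\ell(\beta)=\ell(0)+\beta d'W(\beta)$. All claims are immediate if $d=0$, so let $d\ne0$. For any policy,
\[
Q_\sigma'd=Q_A'd+\sum_yd(y)\sum_j\sigma_j(y)\,[Q_j(y)-Q_A(y)] .
\]
Thus condition 3 implies condition 2. Conversely, condition 3 follows from condition 2 applied to the deterministic policies that choose $A$ in all states but at most one.

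Suppose that condition 2 holds. Then $d'Q_{\wt p(\beta)}=\lambda(\beta)d'$ for a continuous function $\lambda$ with values in $[-1,1]$. Differentiating \eqref{eq:W} gives $(I-\beta Q_{\wt p})\dot W=Q_{\wt p}W$. So $z\equiv d'W$ satisfies $(1-\beta\lambda)\dot z=\lambda z$, and
\[
\dot\ell(\beta)=z+\beta\dot z=\frac{z(0)}{1-\beta\lambda(\beta)}\exp\int_0^\beta\frac{\lambda(s)}{1-s\lambda(s)}\,ds .
\]
Since $z(0)=\sum_yd(y)\cS(g(y)-\psi(y))$, this proves condition 1 and the claim about the sign.

Suppose that condition 2 fails. By the first paragraph, it fails at a deterministic policy, and by continuity at all nearby policies. In each state $y$, choose $w(y)\in\bR^{A+1}$ that gives a large advantage to the action of that policy, and shift it so that $\cS(w(y))=0$. Then $\sigma(y)\equiv\nabla\cS(w(y))$ satisfies $Q_\sigma'd\notin\spn\{d\}$.

Consider the transfers $g_j(y)=\psi_j(y)+w_j(y)+s\zeta(y)$. At $s=0$, the solution of \eqref{eq:W} is $W=0$, and its derivative in $s$ is $(I-\beta Q_\sigma)^{-1}\zeta$. For each fixed $\beta$,
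\[
\ell(\beta)=w_a(x)-w_b(x)+sF(\beta)+o(s),\qquad F(\beta)\equiv\beta d'(I-\beta Q_\sigma)^{-1}\zeta .
\]
Lemma \ref{lem:cheb} applies to $Q_\sigma$ with $k\ge2$. It gives a $\zeta$ for which $\dot F=h_\zeta$ takes both signs in the interior of $\cB$. So $F$ strictly rises between one pair of points in $\cB$ and strictly falls between another. For small $s>0$ the same is true of $\ell$, and condition 1 fails.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:hard}}]
Take positive integers $T$ and $\rho_j\le q_j$, $j=1,\dots,m$. For $t\in[0,T]$, define
\[
F(t)\equiv\sum_{j=1}^m\big(1-\dist(t,\rho_j+q_j\bZ)^2\big)_+-\frac12 .
\]
Let $n$ be the least integer with $2^n\ge2(T+1)$. I construct a model with $O(mn)$ states and an increasing bijection $t:\cB\to[0,T]$ such that
\begin{equation}\label{eq:goal}
F(t(\beta))\ge\tfrac14\ \Rightarrow\ \wt p_0(x^\star)>0.99,\qquad F(t(\beta))\le-\tfrac14\ \Rightarrow\ \wt p_0(x^\star)<0.01 .
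\end{equation}
All CCPs are $1/2$ and $\overline\pi_1=0$. Let $J$ be the value without shocks, so $J(x)=\max_a\{g_a(x)+\beta Q_a(x)'J\}$. Transfers are zero unless specified.

\medskip\noindent\emph{Step 1: layers.} Layer $i$ has a reference state $z_i$, and $z_{i+1}$ moves to $z_i$ under both actions. Each other state $x$ in layer $i$ represents a function $f_x$, in the sense that
\[
J(x)-J(z_i)=\beta^iD(\beta)f_x(t(\beta))\quad\text{on }\cB,
\]
for a common $D>0$. Call $f$ \emph{available} in layer $i$ if $f=\sum_xw_xf_x$ over that layer, with $w_x\ge0$ and $\omega\equiv\sum_xw_x>0$.

Given such an $f$, add a state to layer $i+1$ at which action $0$ leads to $x$ with probability $w_x/\omega$. If action $1$ leads to $z_i$, this state represents $f_+/\omega$. If instead action $1$ is made no better than action $0$, it represents $f/\omega$; call it a \emph{pass state}. Either $f_+$ or $f$ can thus be made available in the next layer at the cost of one state. Step 3 constructs pass states, and states in layer $0$ that represent any given quadratics in $t$.

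\medskip\noindent\emph{Step 2: doubling.} Let $E(s)\equiv\frac14-\dist(s,\bZ)^2$ and $\overline E(s)\equiv E(s+\frac12)$. Then
\begin{equation}\label{eq:double}
\begin{split}
E(2s)&=4\big(E(s)-\tfrac3{16}\big)_++4\big(\overline E(s)-\tfrac3{16}\big)_+,\\
\overline E(2s)&=2\big(E(s)+\overline E(s)-\tfrac14\big).
\end{split}
\end{equation}
By symmetry and periodicity, it suffices to check these on $[0,\frac12]$, where $E=\frac14-s^2$ and $\overline E=s-s^2$. There, both sides of the first identity equal $\frac14-\min\{2s,1-2s\}^2$, and both sides of the second equal $2s(1-2s)$.

Put $s_j\equiv(t+q_j-\rho_j)/(2^nq_j)\in[0,\frac12]$. The functions $E(s_j)$, $\overline E(s_j)$, $1$ and $-1$ are polynomials of degree at most two in $t$. Place them in layer $0$. By \eqref{eq:double}, $3m+2$ states per layer keep $E(2^is_j)$, $\overline E(2^is_j)$, $1$ and $-1$ available in layers $i=1,\dots,n$. Since
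\[
q_j^2E(2^ns_j)-q_j^2/4+1=1-\dist(t,\rho_j+q_j\bZ)^2,
\]
another $m+1$ states make $F$ available in layer $n+1$, with some total weight $\omega^\star$. At $x^\star$, let action $0$ lead to the corresponding mixture and action $1$ to $z_{n+1}$.

\medskip\noindent\emph{Step 3: layer $0$.} For parts 1 and 2, let $t(\beta)$ be affine. Let all $z_i$ be the same absorbing state, to which action $1$ always leads. Write each required quadratic as $h_0+h_1\beta+h_2\beta^2$. Let $R$ be one plus the sum of the absolute values of all these coefficients, and let $M>0$.

Represent each quadratic by the first state of a chain of three. Along the chain, action $0$ pays $Mh_0$, $Mh_1$ and $Mh_2$, and then leads to the absorbing state. At chain states and pass states, let action $1$ pay $-MR$, which is worse than never stopping. Then $D=M$, and the model is a balanced stopping model.

For part 3, use the states $o,x_0,x_1,x_2$ from the proof of Proposition \ref{prop:lower}, with transfer $G$ at $x_0$. Take $\cB=\cB_\eta$ and $t=T(6\xi-1)$. Write each quadratic as $h_0+h_1\xi+h_2\xi^2$ and define $R$ as before; it does not depend on $\eta$.

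Let $z_0$ move to each of the four states with probability $\frac14$. Let the state for a quadratic move to $x_i$ with probability $\frac14+h_i/(4R)$, and otherwise to $o$. At these states and at pass states, the two actions are identical. The values $J$ of the four states are given by \eqref{eq:xi}, so on $\cB_\eta$,
\[
D=\frac{\beta G}{4R(1-\beta)}\ge\frac G{20R\eta},\qquad\beta\ge\frac27 .
\]

\medskip\noindent\emph{Step 4: shocks.} Equation \eqref{eq:W} is the Bellman equation for $J$ with the maximum replaced by $\cS-\log2$. A path from layer $n+1$ visits at most $n+4$ states at which the two actions differ, each at most once. By \eqref{eq:soft} and backward induction, $J-(n+4)\log2\le W\le J$ in that layer. The log odds $\ell$ of action $0$ at $x^\star$ therefore satisfy
\[
\big|\ell-\beta^{n+2}DF(t)/\omega^\star\big|\le n+4 .
\]
Choose $M$ or $1/\eta$ to be a power of two so large that $\beta^{n+2}D/(4\omega^\star)\ge n+9$ on $\cB$. Since $\log99<5$, \eqref{eq:goal} follows.

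In layers $1$ to $n$, each total weight $\omega$ is a combination of a bounded number of earlier total weights, with fixed dyadic coefficients. Its binary length grows by $O(1)$ per layer. All numbers in the model, including $M$ or $\eta$, can thus be computed in time polynomial in the binary length of $T$ and the pairs $(\rho_j,q_j)$.

\medskip\noindent\emph{Step 5: conclusion.} Take $m=1$, $\rho_1=q_1=2$ and $T=2^\nu$. Then $F=\frac12$ at even integers and $F=-\frac12$ at odd integers. Here $n=\nu+2$. The two versions have $5n+16$ and $6n+13$ states, and both counts are at most $6\nu+25$. This proves the claims about oscillation.

The problem \textsc{Simultaneous Incongruences} asks whether some integer $t$ satisfies $t\not\equiv\rho_j\pmod{q_j}$ for all $j$. It is NP-complete (\citealp{sm}; \citealp[Problem AN2]{gj}). Take $T=\prod_jq_j$. If there is a solution, there is one in $[0,T]$, and $F=-\frac12$ there. If there is none, every real $t$ is within $\frac12$ of some $\rho_j+q_j\bZ$, so $F\ge\frac14$ everywhere. By \eqref{eq:goal}, this proves the claims about hardness.
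\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:nfxp}}]
Take the transitions and the transfer $g$ from part 1 of Proposition \ref{prop:hard}. Specify utility as $g$, plus $\theta$ for action $0$ at $x^\star$. No state leads to $x^\star$, so $\theta$ affects only the choice probabilities at $x^\star$, where the log odds are $\theta+\ell(\beta)$.

Let the sample contain $N_0,N_1>0$ choices of the two actions at $x^\star$. Up to a term free of $\theta$, the log likelihood is
\[
N_0(\theta+\ell)-(N_0+N_1)\log\big(1+e^{\theta+\ell}\big).
\]
Its second derivative is negative, and its maximizer is $\log(N_0/N_1)-\ell(\beta)$. The claim follows because $\ell$ alternates in sign at $2^\nu+1$ points.
\end{proof}

\newpage
\end{document}
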